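# Sharp strong approximation rates for scalar SDEs with discontinuous or Hölder diffusion coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a scalar SDE whose diffusion coefficient has a jump, the best known bound on the mean error of the Euler scheme is $C/\log n$. We prove that this rate is sharp and compute the exact constant. No method based on $n$ fixed evaluations of the driving Brownian motion does better, asymptotically, by more than a factor 2. The optimal $L^p$ rate is $(\log n)^{-1/p}$, also for skew Brownian motion. The order of convergence of the Euler scheme is random, and its limit law is uniform on $(0,1/2)$. We also prove that the Gyöngy–Rásonyi rates for Hölder diffusion coefficients are optimal, even under uniform ellipticity.

## 1. Introduction

Consider
$$dX_t=\sigma(X_t)\,dW_t,\qquad X_0=x_0,\quad t\in[0,1],\qquad 0<\sigma_*\le\sigma\le\sigma^*<\infty. \tag{1}$$
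The Euler scheme starts at $x_0$ and satisfies $X^n_t=X^n_{k/n}+\sigma(X^n_{k/n})(W_t-W_{k/n})$ on $[k/n,(k+1)/n]$. An *$N$-point method* is a random variable $\hat X=f(W_{s_1},\dots,W_{s_N})$, with $f$ measurable and deterministic nodes $s_i\in[0,1]$. Let $e_p(N)$ be the infimum of $\|X_1-\hat X\|_p$ over all such methods.

We study two classes of coefficients.

**(J)** There is a finite nonempty set $J$ such that $\sigma$ is Lipschitz on each component of $\mathbb R\setminus J$, and $\sigma(r+)\ne\sigma(r-)$ for all $r\in J$.

**(H$_\gamma$)** $\sigma$ is $\gamma$-Hölder with $\gamma\in[1/2,1)$, and its oscillation on every interval of length $h\le1$ is at least $ch^\gamma$, for some $c>0$.

In both cases (1) has a unique strong solution [12, 16].

### Previous results

For $\gamma$-Hölder $\sigma$, Gyöngy and Rásonyi [2] proved
$$E|X_1-X^n_1|\le C r_\gamma(n),\qquad r_{1/2}(n)=\frac1{\log n},\qquad r_\gamma(n)=n^{-(\gamma-1/2)}\quad(\gamma>\tfrac12). \tag{2}$$
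Ngo and Taguchi extended these rates to irregular drifts [13]. In [14] they proved the bound $C/\log n$ for a class of discontinuous $\sigma$ that includes positive step functions. To our knowledge, it has been open whether these rates are sharp for uniformly elliptic equations, even for $\sigma=1+\mathbf 1_{[0,\infty)}$.

The known lower bounds do not decide this.

- Hefter, Herzwurm and Müller-Gronbach [3] obtain $c/N$ under local smoothness and a Lie bracket condition.
- For discontinuous drift and additive noise, Müller-Gronbach and Yaroslavtseva [11] obtain the sharp bound $cN^{-3/4}$.
- Hefter and Jentzen [4] obtain polynomial lower bounds with small exponents for Cox–Ingersoll–Ross processes, whose diffusion coefficient degenerates.
- Sub-polynomial lower bounds are known for specially constructed systems with degenerate noise [6].

### New results

Let $L^r$ be the local time of $X$ at $r$, so that $|X-r|-L^r$ is a martingale. Under (J) put
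$$\Lambda_t=\sum_{r\in J}\frac{(\sigma(r+)-\sigma(r-))^2}{\sigma(r+)\,\sigma(r-)}\,EL^r_t .$$

**Theorem 1.** Under (J), $\Lambda_1>0$ and
$$\lim_{n\to\infty}(\log n)\,E|X_1-X_1^n|=\Lambda_1,\qquad \liminf_{N\to\infty}(\log N)\,e_1(N)\ge\frac{\Lambda_1}2 .$$

For example, take oscillating Brownian motion started at $0$, with $\sigma=a$ on $[0,\infty)$ and $\sigma=b$ elsewhere. Then $\Lambda_1=\frac{2(a-b)^2}{a+b}\sqrt{2/\pi}$.

**Theorem 2.** Assume (J), and let $\tau=\inf\{t\ge0:X_t\in J\}$. Conditionally on $\{\tau\le1\}$, the random variable
$$-\frac{\log|X_1-X^n_1|}{\log n}$$
converges in law to the uniform distribution on $(0,1/2)$.

**Theorem 3.** Under (J) there are $\eta,c>0$ such that, for all large $N$, every $N$-point method satisfies
$$P(|X_1-\hat X|>\eta)\ge c/\log N .$$
For every $p\in[1,\infty)$ we have $\|X_1-X^n_1\|_p\asymp e_p(n)\asymp(\log n)^{-1/p}$.

So the Euler error is typically polynomially small, but it is of order one with probability of order $1/\log n$.

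**Theorem 4.** Under (H$_\gamma$), $E|X_1-X^n_1|\asymp e_1(n)\asymp r_\gamma(n)$. This applies to $\sigma(x)=4+\sum_{j\ge0}2^{-\gamma j}\cos(2^jx)$.

**Corollary.** Consider
$$dV=b(V)\,dt+\sigma(V)\,dW+\sum_{r\in J}\beta_r\,dL^r(V),$$
with symmetric local times, $J$ finite, $|\beta_r|<1$ and $b\in L^1\cap L^\infty$. Let $\sigma$ be bounded as in (1) and Lipschitz on each component of $\mathbb R\setminus J$. If $(1-\beta_r)\sigma(r+)\ne(1+\beta_r)\sigma(r-)$ for some $r$, then the minimal $L^p$ error of $N$-point methods for $V_1$ is of order $(\log N)^{-1/p}$. This includes skew Brownian motion with $0<|\beta|<1$.

*Proof.* Let $\Psi'(x)=\exp(-\int_{-\infty}^x2b\sigma^{-2})\prod_{r\le x}\frac{1-\beta_r}{1+\beta_r}$. Then $\Psi$ is bi-Lipschitz. By the Itô–Tanaka formula, $\Psi(V)$ solves (1) with coefficient $(\Psi'\sigma)\circ\Psi^{-1}$, which satisfies (J) after a change at finitely many points. Apply Theorem 3. ∎

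Our lower bounds concern deterministic nodes. We make no claim about adaptively chosen nodes.

### Method

Mazzonetto [10], extending Jacod's method for regular diffusions, studies statistics of oscillating Brownian motion that are concentrated in a window of width $n^{-1/2}$ around the threshold. By solving a Poisson equation, she writes such a statistic as a multiple of the local time, plus a martingale, plus a small remainder.

We apply this idea to the pair formed by the solution and its approximation. The width of the window is now the error $D$ itself, and the statistic is essentially $\int d\langle D\rangle/|D|$. The Poisson equation has an explicit solution, which shows that the mean of this statistic tends to $\Lambda_1$. Itô's formula shows that the same mean is asymptotic to $(\log n)E|D_1|$.

The explicit solution is a weighted form of Le Gall's interpolation between two solutions [9], also used in [14]. Our convex test functions are of Yamada–Watanabe type [16]. The passage to arbitrary methods uses the coupling of noise of [11]. The self-similar description of the distance between two skew Brownian motions in [1] suggested the results, but is not used in the proofs.

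## 2. Two couplings and two lemmas

Put $\varepsilon=n^{-1/2}$ and $t_k=k/n$. Let $B$ be a Brownian motion independent of $W$, and let $(\mathcal F_t)$ be the augmented filtration of $(W,B)$. Write $E_k=E[\,\cdot\mid\mathcal F_{t_k}]$. Let $\Delta_k$ denote the increment over the cell $[t_k,t_{k+1}]$, and put $\xi_k=\Delta_kW$. The solution started at $x$ is $X^x$.

We compare $X$ with a continuous martingale $Y$ of one of two kinds.

**Case E.** $Y=X^n$. Here we put $Z=\emptyset$.

**Case C.** Fix $Z\subset\{0,\dots,n-1\}$. On cells $k\in Z$ put $W'=W$. On the other cells put
$$W'_t=W_{t_k}+B_t-B_{t_k}+n(t-t_k)(\xi_k-\Delta_kB).$$
Then $W'$ is a Brownian motion in its own filtration, and it equals $W$ on the grid. Let $X'$ solve (1) driven by $W'$, and set $Y_t=E[X_1'\mid\mathcal F_t]$.

The increments of $W'$ after $t_k$ are independent of $\mathcal F_{t_k}$, so $Y_{t_k}=X'_{t_k}$. The martingale $Y$ is continuous because the filtration is Brownian. Integrals against $W'$ are taken in the filtration of $W'$.

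In both cases let
$$D=X-Y,\qquad m=E|D_1|=\max_{t\le 1}E|D_t| .$$

Given an $N$-point method, use Case C with $Z$ the set of cells whose interior contains a node. Then $|Z|\le N$, and $(X_1',\hat X)$ has the law of $(X_1,\hat X)$. Hence
$$m\le2E|X_1-\hat X|,\qquad P(|D_1|>2\eta)\le2P(|X_1-\hat X|>\eta). \tag{3}$$

Constants $c,C$ never depend on $n$ or $Z$. Let $O_k$ be the sum of the oscillations on cell $k$ of $X$, $Y$ and, in Case C, $X'$. The Burkholder–Davis–Gundy (BDG) and Doob inequalities give $E_kO_k^p\le C_p\varepsilon^p$. They also show that $\sup_t|D_t|$ has bounded moments of all orders. In particular, the local martingales discarded in Itô's formula below are true martingales. By Cauchy–Schwarz,
$$E|D_t|^{1/2}+E|D_t|^{3/2}\le C\sqrt m. \tag{4}$$

**Lemma 1.** Suppose $E\zeta=0$, $E\zeta^2\ge vs^2$ and $E\zeta^4\le v's^4$. Put $M=(2v'/v)^{1/2}$. For every convex $\varphi\in C^2$,
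$$E\varphi(y+\zeta)-\varphi(y)\ge\frac{vs^2}4\min_{|x-y|\le Ms}\varphi''(x).$$

*Proof.* We have $E[\zeta^2;|\zeta|>Ms]\le vs^2/2$. The quantity $\varphi(y+\zeta)-\varphi(y)-\varphi'(y)\zeta$ is nonnegative. On $\{|\zeta|\le Ms\}$ it is at least $\zeta^2/2$ times the minimum. ∎

Apply this on each cell with $\varphi(x)=((x-y)^2+\varepsilon^2)^{1/2}$ and sum. For $V\in\{X,Y,D\}$ and every $y\in\mathbb R$ we get
$$\varepsilon\,E\,\#\{k:|V_{t_k}-y|\le K\varepsilon,\ E_k(\Delta_kV)^2\ge v\varepsilon^2\}\le C_{K,v}\,E|V_1-V_0|. \tag{5}$$

**Lemma 2.** For bounded progressive $H$, measurable $f$ and $h>0$,
$$E\Big(\int_0^hH_t\,dW_t-f(W_h)\Big)^2\ge\frac1{2h}\iint_{0<s<t<h}E\big(E[H_t\mid\mathcal F_s]-H_s\big)^2ds\,dt .$$

*Proof.* We may assume $f(W_h)\in L^2$. Then $f(W_h)=Ef(W_h)+\int_0^hG_t\,dW_t$, where $G_t$ is the space derivative of the heat extension of $f$ at $(h-t,W_t)$. The process $G$ is a martingale on $[0,h)$.

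Put $\tilde H=H-G$. The left side is at least $\int_0^hE\tilde H_t^2dt$. Also $E[H_t\mid\mathcal F_s]-H_s=E[\tilde H_t\mid\mathcal F_s]-\tilde H_s$, which has second moment at most $2E\tilde H_t^2+2E\tilde H_s^2$. Integrate over $s<t$. ∎

For $k\notin Z$, the increment $\Delta_kY$ is determined by $\mathcal F_{t_k}$, $\xi_k$ and $B$. Conditioning also on $B$ gives
$$E_k(\Delta_kD)^2\ge v_\varepsilon(X_{t_k})\quad(k\notin Z),\qquad v_\varepsilon(x):=\inf_fE\big(X^x_{\varepsilon^2}-f(W_{\varepsilon^2})\big)^2. \tag{6}$$

We need two standard facts. First, $X^x$ is a time-changed Brownian motion with clock at least $\sigma_*^2t$. By optional stopping, for convex Lipschitz $\varphi$,
$$E\varphi(X^x_t)\ge E\varphi(x+\sigma_*W_t). \tag{7}$$
In particular $\Lambda_t>0$ for $t>0$.

Second, $X^x_t$ has a density bounded by $Ct^{-1/2}$. Indeed, let $p_t$ be the symmetric transition density with respect to $\sigma^{-2}dy$. By its spectral representation [5, §4.11], $p_t(x,y)^2\le p_t(x,x)p_t(y,y)$ and $p_t(x,x)$ decreases in $t$. Finally $\int_0^tp_s(x,x)\,ds=E|X_t^x-x|\le\sigma^*\sqrt t$.

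## 3. Proof of Theorem 1

In Sections 3 and 4 we assume (J). Limits are taken along any sequence of pairs $(n,Z)$ with $n\to\infty$ and $|Z|/n\to0$. Put
$$d(x)=\operatorname{dist}(x,J),\quad w(x)=(1+d(x)/\varepsilon)^{-2},\quad\rho(x)=\sqrt{x^2+\varepsilon^2},\quad\rho_t=\rho(D_t).$$
For a continuous martingale $M$, let $\|M\|_\rho^2=E\int_0^1d\langle M\rangle_t/\rho_t$. Time integrals without limits are over $[0,1]$.

### 3.1 The scale of the grid

The martingale
$$R_t=Y_t-x_0-\int_0^t\sigma(Y_s)\,dW_s$$
measures the failure of $Y$ to solve (1).

**Lemma 3.**

(i) $E\langle R\rangle_1+E\int(w(X_t)+w(Y_t))\,dt\le C\varepsilon$. In particular $\|R\|_\rho\le C$.

(ii) If $m\to0$, then $\|R\|_\rho^2+E\int(w(X_t)+w(Y_t))\,dt/\rho_t\to0$.

*Proof.* (i) For $V\in\{X,Y\}$ we have $E_k(\Delta_kV)^2\ge\sigma_*^2\varepsilon^2$. Summing (5) over intervals of length $\varepsilon$ gives, for $K\ge0$,
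$$\varepsilon\,E\sum_kw(V_{t_k})\mathbf 1\{d(V_{t_k})\ge K\varepsilon\}\le C/(1+K). \tag{8}$$

Let $y=Y_{t_k}$. In Case E, $\Delta_kR=\int_{t_k}^{t_{k+1}}(\sigma(y)-\sigma(Y_t))\,dW_t$. In Case C one adds $\int_{t_k}^{t_{k+1}}(\sigma(X'_t)-\sigma(y))\,dW'_t$. Both integrands are bounded by $C(O_k+\mathbf 1\{O_k\ge d(y)\})$, whose conditional fourth moment is at most $C(\varepsilon^4+w(y)^2)$. The BDG and Doob inequalities give
$$\big(E_k(\Delta_k\langle R\rangle)^2\big)^{1/2}\le C\varepsilon^2\big(\varepsilon^2+w(Y_{t_k})\big). \tag{9}$$
On cell $k$ we also have
$$w(V_t)\le(1+O_k/\varepsilon)^2w(V_{t_k}),\qquad1/\rho_t\le(1+O_k/\varepsilon)/\rho_{t_k}. \tag{10}$$
Statement (i) follows from (8)–(10).

(ii) We first show that, for each $K$ and all small $\varepsilon$,
$$v_\varepsilon(x)\ge c_K\varepsilon^2\quad\text{if }d(x)\le2K\varepsilon. \tag{11}$$
Let $K'=2K+2\sigma^*$, $0<d(y)\le K'\varepsilon$ and $t\in[\varepsilon^2/3,\varepsilon^2]$. Let $r\in J$ be nearest to $y$, and say $y>r$; the other case is symmetric.

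By (7), $(r-X^y_t)^+$ has mean at least $c_K\varepsilon$. Its second moment is at most $C\varepsilon^2$. Thus $P(X^y_t<r)\ge c_K$, and so
$$|E\sigma(X^y_t)-\sigma(y)|\ge|\sigma(r+)-\sigma(r-)|\,P(X_t^y<r)-C_K\varepsilon\ge c_K .$$
For $0<s\le\varepsilon^2/3$, Chebyshev's inequality gives $P(0<d(X_s^x)\le K'\varepsilon)\ge3/4$. Now apply Lemma 2 with $H=\sigma(X^x)$ and $h=\varepsilon^2$, keeping only $s\le h/3$ and $t\ge2h/3$. This proves (11).

By (9), (10) and Cauchy–Schwarz, the quantity in (ii) is at most
$$C\varepsilon+C\varepsilon^2E\sum_k\frac{w(X_{t_k})+w(Y_{t_k})}{\rho_{t_k}} .$$
By (8), the terms with $|D_{t_k}|>K\varepsilon$ contribute at most $C/K$. So do the terms with $|D_{t_k}|\le K\varepsilon$ and $d(X_{t_k})>2K\varepsilon$. The remaining terms contribute at most
$$C\varepsilon\,E\,\#\{k:|D_{t_k}|\le K\varepsilon,\ d(X_{t_k})\le2K\varepsilon\}.$$
Here the indices $k\notin Z$ give at most $C_Km$, by (5), (6) and (11). By the density bound, the indices $k\in Z$ give at most $C_K\varepsilon\sum_{k\in Z}(1+k)^{-1/2}\le C_K\sqrt{|Z|/n}$. Let $n\to\infty$, then $K\to\infty$. ∎

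### 3.2 The Poisson equation

Let $S=(X+Y)/2$, $I^r_t=\mathbf 1\{|S_t-r|\le\rho_t/2\}$ and $I=\sum_{r\in J}I^r$. If $I^r=1$, then $X$ and $Y$ are within $\rho$ of $r$. If $r$ lies in the closed segment between $X$ and $Y$, then $I^r=1$. Hence
$$dD=(\sigma(X)-\sigma(Y))\,dW-dR,\qquad|\sigma(X)-\sigma(Y)|\le C(|D|+I). \tag{12}$$
We compare the statistic $\Theta^r_t=\int_0^tI^r_s\,ds/\rho_s$ with the local time $L^r$.

Fix $r\in J$ and write $a=\sigma(r+)$, $b=\sigma(r-)$. Define
$$s(y)=\frac{a+b}2-(a-b)y,\qquad g(z)=\int_{-1/2}^{1/2}\frac{|z-y|}{s(y)^2}\,dy .$$
The function $g$ solves the Poisson equation $\frac12s^2g''=1$ on $(-\frac12,\frac12)$. Since $\int_{-1/2}^{1/2}s^{-2}=1/(ab)$, we have $g'(z)=\operatorname{sgn}(z)/(ab)$ outside that interval. The functions $g'$ and $g-zg'$ are bounded. Put
$$z_t=\frac{S_t-r}{\rho_t},\qquad \Pi_t=\rho_tg(z_t)-\frac{|X_t-r|}{ab}.$$
Since $\rho g(z)=\int_{-1/2}^{1/2}|S-r-y\rho|\,s(y)^{-2}dy$, we have $|\Pi_t|\le C\rho_t$.

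As $g'$ is Lipschitz, Itô's formula applies to $g(z_t)$. Using $dS=\rho\,dz+z\,d\rho+d\langle z,\rho\rangle$, we find
$$d(\rho g(z))=g'(z)\,dS+(g(z)-zg'(z))\,d\rho+dA^r,\qquad dA^r=\frac{I^r\,d\langle Q\rangle}{s(z)^2\rho}.$$
Here $dQ=dS-z\rho'(D)\,dD$ is the martingale part of $\rho\,dz$. With $\theta=\frac12+z\rho'(D)$,
$$dQ=\bar\sigma\,dW+\theta\,dR,\qquad\bar\sigma=(1-\theta)\sigma(X)+\theta\sigma(Y). \tag{13}$$
When $I^r=1$ we have $\theta\in[0,1]$, and hence $\sigma_*\le\bar\sigma\le\sigma^*$.

Subtracting Tanaka's formula gives the basic decomposition
$$d\Pi=dA^r-\frac{dL^r}{ab}+dM+d\Xi,\qquad|d\Xi|\le C\rho''(D)\,d\langle D\rangle . \tag{14}$$
The martingale part has the form $dM=H^1I^r\,dW+H^2\,dD$ with bounded $H^1,H^2$. Indeed $dS=dX-\frac12dD$, and the $dX$ terms cancel when $I^r=0$.

Since $E\int\rho''(D)\,d\langle D\rangle=2(E\rho_1-\varepsilon)\le2m$, we obtain
$$E\int|d\Xi|\le Cm,\qquad EA^r_t=\frac{EL^r_t}{ab}+O(m+\varepsilon). \tag{15}$$

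**Lemma 4.** We have $E\Theta_1^r+\|D\|_\rho^2\le C$ and $m\le C/\log n$. Moreover, for $t\le1$,
$$(\log n)\,E|D_t|=E\int_0^t\frac{d\langle D\rangle}\rho+O(\sqrt m). \tag{16}$$

*Proof.* By (13), $\sigma_*^2\,dt\le2\,d\langle Q\rangle+2\,d\langle R\rangle$ when $I^r=1$. So $E\Theta^r_1\le C(EA_1^r+\|R\|_\rho^2)\le C$, by (15) and Lemma 3(i). Then (12) gives $\|D\|_\rho\le C$.

The function
$$\varphi(x)=|x|\log(1/\varepsilon)+|x|\log(|x|+\rho(x))-\rho(x)+\varepsilon$$
satisfies $\varphi(0)=\varphi'(0)=0$ and $\varphi''=1/\rho$. It differs from $\frac12|x|\log n$ by at most $C(|x|^{1/2}+|x|^{3/2})$. Itô's formula and (4) give (16), and (16) gives $m\le C/\log n$. ∎

Thus $m\to0$, and Lemma 3(ii) applies.

**Lemma 5.** For each $r\in J$, $E\int|dA^r-d\Theta^r|\to0$. Also
$$E\int\Big|\frac{d\langle D\rangle}\rho-\sum_{r\in J}(\sigma(r+)-\sigma(r-))^2\,d\Theta^r\Big|\to0 .$$

*Proof.* We know that $\|R\|_\rho\to0$. By Lemma 4 and the Kunita–Watanabe inequality, we may therefore replace $d\langle Q\rangle$ by $\bar\sigma^2dt$, and $d\langle D\rangle$ by $(\sigma(X)-\sigma(Y))^2dt$. All densities are then at most $C/\rho$.

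Fix $K\ge1$, and fix $\delta>0$ less than half the smallest gap in $J$. The times with $\rho>\delta$ contribute at most $C(m+\varepsilon)/\delta^2\to0$. The times with $\min(d(X),d(Y))\le K\varepsilon$ contribute $o(1)$, by Lemma 3(ii). The times with $I=0$ contribute at most $Cm$, by (12).

At every remaining time, $I^r=1$ for exactly one $r$. This point is within $\varepsilon/2$ of the segment between $X$ and $Y$, and farther than $K\varepsilon$ from both ends. So it lies inside the segment, and $|\rho'(D)-\operatorname{sgn}D|\le1/K$. At the upper end $\sigma=a+O(\delta)$, and at the lower end $\sigma=b+O(\delta)$. For either sign of $D$ it follows that
$$(\sigma(X)-\sigma(Y))^2=(a-b)^2+O(\delta),$$
$$\bar\sigma=(\tfrac12-z)a+(\tfrac12+z)b+O(\delta+1/K)=s(z)+O(\delta+1/K).$$
By Lemma 4 these times contribute at most $C(\delta+1/K)$. Let $n\to\infty$, then $\delta\to0$ and $K\to\infty$. ∎

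Combining (15), (16) and Lemma 5 gives, in both Case E and Case C,
$$(\log n)\,E|D_t|\to\Lambda_t\qquad(0<t\le1). \tag{17}$$
Case E is the first limit in Theorem 1. For the second, take any sequence of $N$-point methods and put $n=N\lceil\log N\rceil$. Then $|Z|/n\to0$ and $\log n\sim\log N$, so (3) and (17) finish the proof. ∎

## 4. Proofs of Theorems 2 and 3

### 4.1 Two weighted identities

We work in Case E. Then $dD=\alpha\,dW$ and $dR=e\,dW$, where $e_t=\sigma(Y_{t_k})-\sigma(Y_t)$ on cell $k$. Both $\alpha$ and $e$ are bounded, and (12) gives $|\alpha|\le C(\rho+I+|e|)$.

Put $\bar d=\min(d,1)$ and $\zeta=|e|/\varepsilon+\bar d(Y)e^2/\varepsilon^2$. On cell $k$ we have $|e|\le C(O_k+\mathbf 1\{O_k\ge d(Y_{t_k})\})$, and $d(Y_t)\le2O_k$ when the indicator equals 1. So $E_k\zeta_t\le C(1+w(Y_{t_k})/\varepsilon)$, and (8) gives
$$E\int\zeta_t\,dt\le C. \tag{18}$$

Let $q\in\{0,\frac12\}$ and $T_q=E\int\rho^{q-1}(\alpha^2+I)\,dt$. Lemma 4 says that $T_0\le C$. Let $F\in C^2(\mathbb R)$ satisfy
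$$\rho|F'|+\rho^2|F''|\le\kappa\rho^q .$$
Apply Itô's formula to $F(D)\Pi$. Use (14), $|\Pi|\le C\rho$ and $|d\langle D,M\rangle|\le C(\alpha^2+I)\,dt$. This gives the first identity:
$$E\int_0^tF(D)\Big(\frac{dL^r}{ab}-dA^r\Big)=E\Big[F(0)\Pi_0-F(D_t)\Pi_t+\int_0^tF(D)\,d\Xi\Big]+O(\kappa T_q). \tag{19}$$

Call $u(t,x)$ *admissible* if it is bounded and continuous, vanishes for $x\in J$, and has bounded continuous derivatives $u_t,u_x,u_{xx}$ on the closure of each component of $[0,1]\times(\mathbb R\setminus J)$. Put $j_r(t)=\frac12(u_x(t,r+)-u_x(t,r-))$. The time-dependent Itô–Tanaka formula [15] reads
$$du(t,X)=(u_t+\tfrac12\sigma^2u_{xx})\,dt+\sigma u_x\,dW+\sum_rj_r\,dL^r .$$
The product rule gives the second identity:
$$\begin{aligned}E[u(1,X_1)F(D_1)]={}&u(0,x_0)F(0)+E\int\big[F(D)(u_t+\tfrac12\sigma^2u_{xx})+\Gamma\big]dt\\&+\sum_rE\int F(D)\,j_r\,dL^r,\end{aligned} \tag{20}$$
where $\Gamma=\frac12uF''(D)\alpha^2+\sigma u_xF'(D)\alpha$.

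We have $|u(t,X)|\le C_u\bar d(X)\le C_u(\rho+\bar d(Y))$, and $d(X)\le\rho$ when $I\ne0$. With the bound on $\alpha$ and $\rho\ge\varepsilon$, this yields
$$|\Gamma|\le\kappa\big[C_0(|u|+|u_x|)\rho^q+C_u(I\rho^{q-1}+\varepsilon^q\zeta)\big], \tag{21}$$
where $C_0$ does not depend on $u$.

### 4.2 Proof of Theorem 2

Let $f\in C_b^2(\mathbb R)$ satisfy $\int_0^1f=0$. Put $U(x)=\log\rho(x)/\log\varepsilon$ and $F=f\circ U$. Then $F$ is bounded, and Section 4.1 applies with $q=0$ and $\kappa=C/\log n$.

*Step 1: $E\int_0^tF(D)\,d\Theta^r\to0$.* Define the even function $\Phi$ by $\Phi''=F/\rho$ and $\Phi(0)=\Phi'(0)=0$. The integral $\int_0^\infty(1-\rho')/\rho$ is finite and independent of $\varepsilon$. So for $x\ge0$,
$$\Phi'(x)=\int_0^x\frac{F\rho'}\rho+O(1)=\log\varepsilon\int_1^{U(x)}f+O(1)=\log\varepsilon\int_0^{U(x)}f+O(1).$$
Hence $|\Phi'|\le C(1+|\log\rho|)$, and therefore $|\Phi|+\rho\Phi'^2\le C(\rho^{1/2}+\rho^{3/2})$. By (4),
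$$\sup_tE\big[|\Phi(D_t)|+\rho_t\Phi'(D_t)^2\big]\to0 .$$

Choose $\chi\in C_c^\infty$ equal to 1 near $r$ and to 0 near the other points of $J$. By Itô's formula,
$$\tfrac12E\int_0^t\chi(X)F(D)\frac{d\langle D\rangle}\rho=E[\chi(X_t)\Phi(D_t)]-E\int_0^t\big[\tfrac12(\sigma^2\chi'')(X)\Phi(D)+(\sigma\chi')(X)\Phi'(D)\alpha\big]ds .$$
The right side tends to 0. For its last term, use Cauchy–Schwarz and $\|D\|_\rho\le C$.

When $I^{r'}=1$ we have $|\chi(X)-\chi(r')|\le C\rho^2$. So by Lemma 5 the left side equals $\frac12(a-b)^2E\int_0^tF(D)\,d\Theta^r+o(1)$. Since $a\ne b$, Step 1 follows.

*Step 2: passage to local time.* Step 1, Lemma 5, (15) and (19) give $E\int_0^tF(D)\,dL^r\to0$ for every $t$. Uniform approximation by step functions gives $E\int F(D)\,j\,dL^r\to0$ for every continuous function $j$ on $[0,1]$.

*Step 3: passage to time 1.* Let $\psi\in C_c^\infty(\mathbb R\setminus J)$. On each component of $\mathbb R\setminus J$, solve $u_t+\frac12\sigma^2u_{xx}=0$ with $u(1,\cdot)=\psi$ and zero boundary values. The coefficient is Lipschitz and uniformly elliptic there, and the data are smooth and compatible. By Schauder theory [8, Theorem IV.5.2] there is a solution of class $C^{1+\lambda/2,\,2+\lambda}$ up to the boundary, for any $\lambda\in(0,1)$. So $u$ is admissible.

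By (18) and (21), $E\int|\Gamma|\,dt\le C/\log n$. Thus (20) and Step 2 give
$$E[\psi(X_1)F(D_1)]=u(0,x_0)F(0)+o(1).$$
The same formula stopped at $\tau\wedge1$ has no local time term, and it gives
$$E[\psi(X_1)F(D_1);\tau>1]=u(0,x_0)F(0)+o(1).$$
Subtract, and let $\psi$ increase to $\mathbf 1_{\mathbb R\setminus J}$. Since $P(X_1\in J)=0$, we obtain $E[f(U(D_1));\tau\le1]\to0$.

This holds for every $f\in C_b^2$ with $\int_0^1f=0$. So, given $\tau\le1$, the variable $U(D_1)$ converges in law to the uniform distribution on $(0,1)$. Since $|D_1|\le\rho_1\le|D_1|+\varepsilon$, it follows that $P(|D_1|>\varepsilon^y\mid\tau\le1)\to y$ for $0<y<1$. ∎

### 4.3 Proof of Theorem 3

Write $\mu=1/\log n$. Steps 1–3 concern Case E.

*Step 1: $E|D_1|^p\le C_p\mu$ for $p\ge1$.* Itô's formula for $\sqrt{1+D^2}$ gives $E\int\mathbf 1\{|D|\le1\}\,d\langle D\rangle\le Cm$. Since $\alpha$ is bounded and $P(|D_t|>1)\le m$, we get $E\langle D\rangle_1\le Cm$. For $p\ge2$,
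$$E|D_t|^p\le C_pE\int_0^t|D|^{p-2}\alpha^2ds\le C_pm+C_p\int_0^tE|D_s|^pds,$$
and Gronwall's lemma applies. For $1\le p\le2$ use $|x|^p\le|x|+x^2$. Since $m\le C\mu$, this proves the upper bounds of the theorem.

*Step 2: $T_{1/2}+E\int\rho^{1/2}dL^r\le C\mu$.* Apply Itô's formula to the function with $\varphi''=\rho^{-1/2}$ and $\varphi(0)=\varphi'(0)=0$. It gives $E\int\rho^{-1/2}\alpha^2dt\le CE|D_1|^{3/2}\le C\mu$.

Fix a small $\delta$. As in the proof of Lemma 5, $|\sigma(X)-\sigma(Y)|\ge c$ whenever $I\neq0$, $\rho\le\delta$ and $\min(d(X),d(Y))>\varepsilon$. Therefore
$$I\le C\big(\alpha^2+e^2+w(X)+w(Y)+\mathbf 1\{\rho>\delta\}\big).$$
By Lemma 3(i), $T_{1/2}\le C(\mu+\varepsilon^{1/2})\le C\mu$.

Now use (19) with $F=\rho^{1/2}$, $q=\frac12$ and an absolute constant $\kappa$. Since $dA^r+|d\Xi|\le C(I+\alpha^2)\,dt/\rho$, we get $E\int\rho^{1/2}dL^r\le C(T_{1/2}+E\rho_1^{3/2})\le C\mu$.

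*Step 3: $E\int\rho^{1/2}dt\le C\mu$.* Keep $F=\rho^{1/2}$. Put $C_1=\kappa C_0$, $\lambda=C_1+1$ and
$$u(t,x)=e^{-\lambda t}(1-y^3),\qquad y=(1-d(x)/\delta)^+ .$$
For small $\delta$ this function is admissible, and
$$u_t+\tfrac12\sigma^2u_{xx}+C_1(|u|+|u_x|)\le e^{-\lambda t}\Big[-(1-y^3)-\frac{3\sigma_*^2y}{\delta^2}+\frac{3C_1y^2}\delta\Big]\le-e^{-\lambda}.$$
The left side of (20) is nonnegative. So (18), (21) and Step 2 give $0\le C\mu-e^{-\lambda}E\int\rho^{1/2}dt$.

*Step 4: the lower bound.* By Step 3, $E|X_t-X_t^n|^{1/2}\le C\mu$ for some $t\in[\frac12,1]$. Moving to the next grid point costs at most $C\varepsilon^{1/2}$, so we may take $t$ on the grid.

Now pass to Case C for a sequence of $N$-point methods, with $n=N\lceil\log N\rceil$. The Euler schemes driven by $W$ and $W'$ agree on the grid. By the triangle inequality, the new difference $D$ satisfies
$$E|D_t|^{1/2}\le C\mu,\qquad ED_1^2\le C\mu .$$
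By (17), $E|D_t|\ge E|D_{1/2}|\ge\frac12\Lambda_{1/2}\,\mu$ for large $N$. Since $D$ is a martingale, for a small fixed $\eta$,
$$E(|D_1|-2\eta)^+\ge E(|D_t|-2\eta)^+\ge E|D_t|-\sqrt{2\eta}\,E|D_t|^{1/2}\ge c\mu .$$
Cauchy–Schwarz gives $P(|D_1|>2\eta)\ge(c\mu)^2/ED_1^2\ge c'\mu$.

The constants do not depend on the sequence of methods. So (3) proves the probability bound, which implies the lower bounds in $L^p$. ∎

## 5. Proof of Theorem 4

By (2), it suffices to prove $e_1(N)\ge c\,r_\gamma(N)$ for large $N$. We use Case C with $n=2N$, so that $|Z|\le n/2$. By (3) we must show $m\ge c\,r_\gamma(n)$.

*Step 1: two nondegeneracy bounds.* For $x\in\mathbb R$ and $h>0$, put $a=\sigma(x)$ and $g(z)=h^{-\gamma}(\sigma(x+hz)-\sigma(x))$. We claim that, for all $x$, all small $h$ and both signs,
$$\int_0^1E\big(g(aW_t)-g(aW_t\pm1)\big)^2dt\ge c, \tag{22}$$
$$\iint_{0<s<t<1}E\big(E[g(aW_t)\mid\mathcal F_s]-g(aW_s)\big)^2ds\,dt\ge c. \tag{23}$$

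Suppose not. By Arzelà–Ascoli and dominated convergence, one of these integrals vanishes for a limit $(a,g)$ taken along a sequence with $h\to0$. The limit $g$ is $\gamma$-Hölder. Its oscillation on intervals of any length $\ell$ is at least $c\ell^\gamma$, so it is unbounded.

If the integral in (22) vanishes, then $g$ is periodic, a contradiction. If the integral in (23) vanishes, then $g$ is invariant under convolution with a centred Gaussian density of some variance $v>0$, and hence of variance $jv$ for every $j\ge1$. This gives $|g'|\le C(jv)^{(\gamma-1)/2}\to0$. So $g$ is constant, again a contradiction.

*Step 2: blocks with $K\varepsilon<|D_{t_k}|\le\delta$.* Condition on $\mathcal F_{t_k}$. Put $x=X_{t_k}$, $y=Y_{t_k}$, $h=|x-y|$ and $G_t=\sigma(x)(W_t-W_{t_k})$. Consider the block formed by the next $\lceil h^2/\varepsilon^2\rceil$ cells. Its duration lies in $[h^2,2h^2]$. Let $\Delta D$ be the increment of $D$ over it.

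On the block, $\sigma(X_t)-\sigma(x)$ and $\sigma(X'_t)-\sigma(x)$ have $L^4$ norm at most $Ch^\gamma$. Since $W=W'$ on the grid, at the grid times of the block we have
$$\|X_{t_i}-x-G_{t_i}\|_4+\|Y_{t_i}-y-G_{t_i}\|_4\le Ch^{1+\gamma}. \tag{24}$$
In particular $\|\Delta D\|_4\le Ch^{1+\gamma}$. With errors measured in $L^2$, Hölder continuity and (24) give
$$\begin{aligned}\Delta D&=\sum_i(\sigma(X_{t_i})-\sigma(Y_{t_i}))\,\xi_i+O(h\varepsilon^\gamma)\\&=\int_{\rm block}(\sigma(x+G_t)-\sigma(y+G_t))\,dW_t+O(h\varepsilon^\gamma+h^{1+\gamma+\gamma^2}).\end{aligned}$$
By (22) and scaling, the integral has $L^2$ norm at least $ch^{1+\gamma}$. Fix $K$ large and $\delta\le1/4$ small. Then $\|\Delta D\|_2\ge ch^{1+\gamma}$.

*Step 3: cells with $|D_{t_k}|\le K\varepsilon$ and $k\notin Z$.* The argument for (24) gives $E_k(\Delta_kD)^4\le C\varepsilon^{4+4\gamma}$. Also, in $L^2$,
$$X^x_{\varepsilon^2}=x+\int_0^{\varepsilon^2}\sigma(x+\sigma(x)W_t)\,dW_t+O(\varepsilon^{1+\gamma+\gamma^2}).$$
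By Lemma 2, (23) and scaling, $v_\varepsilon(x)\ge c\varepsilon^{2+2\gamma}$ for small $\varepsilon$. By (6), $E_k(\Delta_kD)^2\ge c\varepsilon^{2+2\gamma}$.

*Step 4: summation.* Define $\varphi$ by $\varphi''(x)=(|x|+\varepsilon)^{-2\gamma}$ and $\varphi(0)=\varphi'(0)=0$. Starting at time 0, cut time into consecutive blocks. Use the block of Step 2 when $K\varepsilon<|D|\le\delta$ at its left end, and a single cell otherwise. Stop at the first endpoint that is at least $3/4$. The endpoints are stopping times bounded by 1.

Apply Lemma 1 with $s=h^{1+\gamma}$ to the blocks of Step 2, and with $s=\varepsilon^{1+\gamma}$ to the cells of Step 3. Each increases $\varphi(D)$, in conditional mean, by at least $c$ times its duration.

The other blocks are cells with $k\in Z$ or $|D_{t_k}|>\delta$. By convexity they do not decrease $\varphi(D)$ in conditional mean. Their expected total duration is at most $\frac12+m/\delta$. Hence
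$$E\varphi(D_1)\ge c\,(\tfrac14-m/\delta).$$

If $m\ge\delta/8$ we are done. Otherwise $E\varphi(D_1)\ge c$, and there are two cases.

- For $\gamma>\frac12$ we have $\varphi(x)\le C\varepsilon^{1-2\gamma}|x|$. So $m\ge c\varepsilon^{2\gamma-1}=c\,r_\gamma(n)$.
- For $\gamma=\frac12$ we have $\varphi(x)\le|x|\log(1/\varepsilon)+|x|^{3/2}$. By (4), $c\le m\log n+C\sqrt m$, and so $m\ge c'/\log n$.

*Step 5: the example.* The Weierstrass function in Theorem 4 is $\gamma$-Hölder and takes values in $[\frac12,8]$. Choose a Schwartz function $\psi$ such that $\xi\mapsto\int e^{i\xi y}\psi(y)\,dy$ is supported in $(\frac12,2)$ and equals 1 at $\xi=1$. For all $x$ and $j\ge0$,
$$\Big|\int_{\mathbb R}\big(\sigma(x+2^{-j}y)-\sigma(x)\big)\psi(y)\,dy\Big|=\tfrac12\,2^{-\gamma j}.$$
For a large fixed $M$, Hölder continuity bounds the part $|y|>M$ by $\frac14 2^{-\gamma j}$. So the oscillation of $\sigma$ on $[x-M2^{-j},x+M2^{-j}]$ is at least $c2^{-\gamma j}$. This gives (H$_\gamma$). ∎

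Standard results of stochastic calculus used above can be found in [7].

## References

1. A. Gloter, M. Martinez, Distance between two skew Brownian motions as a S.D.E. with jumps and law of the hitting time, *Ann. Probab.* 41 (2013).
2. I. Gyöngy, M. Rásonyi, A note on Euler approximations for SDEs with Hölder continuous diffusion coefficients, *Stochastic Process. Appl.* 121 (2011).
3. M. Hefter, A. Herzwurm, T. Müller-Gronbach, Lower error bounds for strong approximation of scalar SDEs with non-Lipschitzian coefficients, *Ann. Appl. Probab.* 29 (2019); arXiv:1710.08707.
4. M. Hefter, A. Jentzen, On arbitrarily slow convergence rates for strong numerical approximations of Cox–Ingersoll–Ross processes and squared Bessel processes, *Finance Stoch.* 23 (2019).
5. K. Itô, H. P. McKean, *Diffusion Processes and their Sample Paths*, Springer, 1965.
6. A. Jentzen, T. Müller-Gronbach, L. Yaroslavtseva, On stochastic differential equations with arbitrary slow convergence rates for strong approximation, *Commun. Math. Sci.* 14 (2016).
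7. I. Karatzas, S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.
8. O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.
9. J.-F. Le Gall, One-dimensional stochastic differential equations involving the local times of the unknown process, *Lecture Notes in Math.* 1095, Springer, 1984.
10. S. Mazzonetto, Rates of convergence to the local time of Oscillating and Skew Brownian Motions, arXiv preprint, 2019, revised 2024.
11. T. Müller-Gronbach, L. Yaroslavtseva, Sharp lower error bounds for strong approximation of SDEs with discontinuous drift coefficient by coupling of noise, *Ann. Appl. Probab.* 33 (2023); arXiv:2010.00915.
12. S. Nakao, On the pathwise uniqueness of solutions of one-dimensional stochastic differential equations, *Osaka J. Math.* 9 (1972).
13. H.-L. Ngo, D. Taguchi, Strong rate of convergence for the Euler–Maruyama approximation of stochastic differential equations with irregular coefficients, *Math. Comp.* 85 (2016).
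14. H.-L. Ngo, D. Taguchi, Strong convergence for the Euler–Maruyama approximation of stochastic differential equations with discontinuous coefficients, *Statist. Probab. Lett.* 125 (2017); arXiv:1604.01174.
15. G. Peskir, A change-of-variable formula with local time on curves, *J. Theoret. Probab.* 18 (2005).
16. T. Yamada, S. Watanabe, On the uniqueness of solutions of stochastic differential equations, *J. Math. Kyoto Univ.* 11 (1971).
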